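\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Linear Bound for Smith's Longest Cycles Conjecture via Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smith conjectured that two longest cycles of a $k$-connected graph, where $k\geq 2$, have at least $k$ common vertices.
We give a short proof that they have at least $k/26$, which implies both the $\Omega(k^{8/11})$ bound of Chen and the $k/600$ bound of Ma, Ning, and Zhao.
The proof bounds the length of a path that avoids a longest cycle by double counting, and its only outside tool is Menger's theorem.
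\end{abstract}

\maketitle

\section{Introduction}
Two longest cycles of a $2$-connected graph always meet, and one expects higher connectivity to force a larger overlap.
The following conjecture, recorded in 1984 and credited to Smith, makes this precise \cite{bondy,grotschel}.
\begin{conjecture}[Smith]
\label{conj: smith}
    Let $k\geq 2$. Two longest cycles of a $k$-connected graph have at least $k$ common vertices.
\end{conjecture}

\subsection{Previous Results and Approaches}
Work of Gr\"otschel \cite{grotschel} and of Stewart and Thompson \cite{stewart} settles the conjecture for $k\leq 8$.
For graphs of order $n$, Guti\'errez and Valqui \cite{gv} proved it when $k\geq (n+16)/7$, and Guti\'errez \cite{gutierrez} when $k\geq (n+30)/9$.

For general $k$, the $\Omega(k^{1/2})$ bound of Burr and Zamfirescu (see \cite{cfg}) was raised to $\Omega(k^{3/5})$ by Chen, Faudree, and Gould \cite{cfg}, to $\Omega(k^{5/8})$ by Groenland, Longbrake, Steiner, Turcotte, and Yepremyan \cite{glsty}, and to $\Omega(k^{2/3})$ by Ma and Zhao \cite{mz}.
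These proofs encode a family of disjoint paths between the two cycles as a bipartite graph and then show that this graph is sparse.
In 2026, D.~M.~Chen \cite{chen} reached $\Omega(k^{8/11})$ along the same lines.
The proof excludes a subdivision of $K_{4,T}$ by Ramsey's theorem and a computer search, and then applies an extremal theorem of Conlon, Janzer, and Lee \cite{cjl}.

Shortly afterwards, Ma, Ning, and Zhao \cite{mnz} obtained the first linear bound, $k/600$, by looking for long cycles in the complement of one of the two longest cycles.
Their proof has four parts: a local version of a theorem of Bondy and Locke \cite{bl} on paths and cycles in $3$-connected graphs, a decomposition of the complement along its blocks, an edge-covering result for the resulting pieces, and an extension of Dirac's theorem that handles graphs of small circumference.

\subsection{Our Contribution}
We give a short proof of the following bound. Since $k\geq k^{8/11}$, it contains the main theorem of \cite{chen}.
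\begin{theorem}
\label{thm: main}
    Let $k\geq 2$. Two longest cycles of a $k$-connected graph have at least $k/26$ common vertices.
\end{theorem}
The second cycle serves only to supply a long path $P$ that avoids the first cycle $X$.
The neighbors of the component of $G-V(X)$ containing $P$ cut $X$ into gaps.
We call a vertex close to a gap if its distance to the gap, measured in a fixed tree containing $P$, is less than six times the length of the gap.
A gap of length $g$ has fewer than $13g$ close vertices on $P$, while every vertex of $P$ turns out to be close to at least $k/2$ gaps.
Hence $P$ has fewer than $26|X|/k$ vertices.

The closest earlier work is \cite{mnz}, and one ingredient is shared with it.
In Lemma \ref{lem: close}, we choose three paths with the fewest edges outside a given path, uncross the connections between them, and zigzag through every other connection.
This is the argument of \cite[Theorem 4.2]{mnz}, which extends \cite{bl}; we give it in full because we need to control the ends of the zigzags.
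The simplification comes from counting the vertices of $P$ one at a time, each against gaps of whatever length suits it.
This count replaces the other three parts of the proof in \cite{mnz}, and it treats all circumferences alike.
Unlike \cite{glsty,mz}, it uses the connectivity of the whole graph, so it does not give a small separator between two longest cycles of an arbitrary graph.

\subsection{Roadmap}
Section \ref{section: prelim} fixes notation and recalls some standard facts.
Section \ref{section: proof} bounds the length of a path outside a longest cycle and deduces Theorem \ref{thm: main}.

\section{Preliminaries and Conventions}
\label{section: prelim}
Graphs are finite and simple.
We write $|Q|$ for the number of edges of a path or cycle $Q$, and $T[u,w]$ for the path between $u$ and $w$ in a tree $T$.
From now on, $G$ is a $k$-connected graph with $k\geq 2$, the cycles $X$ and $Y$ are longest cycles of $G$, their length is $\ell$, and $m=|V(X)\cap V(Y)|$.

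\subsection{Fragments}
As in \cite{chen}, a \emph{$Y$-fragment} is a component of $Y-V(X)$.
\begin{lemma}
\label{lem: fragment}
    We have $\ell>k$ and $m\geq 1$. If $m<\ell$, then some $Y$-fragment is a path with at least $\ell/m-1$ vertices.
\end{lemma}
\begin{proof}
    An end of a longest path in $G$ has at least $k$ neighbors, all on that path, and the farthest one closes a cycle of length greater than $k$.
    If $X$ and $Y$ were disjoint, Menger's theorem would give two disjoint paths between them, and these would combine with the longer arc of each cycle into a cycle of length greater than $\ell$.
    Finally, deleting $m\geq 1$ vertices from $Y$ leaves at most $m$ paths, with $\ell-m$ vertices in total.
\end{proof}

\subsection{Fans}
Let $v\notin V(X)$.
A \emph{$t$-fan from $v$} is a union of $t$ paths that start at $v$, are otherwise disjoint, and meet $X$ exactly in their last vertices.
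The paths are its \emph{legs}, and their last vertices are its \emph{tips}.
Every leg is ordered from $v$ to its tip.

We use the following standard form of Menger's theorem \cite[\S 9.2]{bm}.
\begin{theorem}[Fan lemma]
\label{thm: fan}
    In a $k$-connected graph, let $U$ be a set of at least $k$ vertices and let $v\notin U$. Then there are $k$ paths that start at $v$, are otherwise disjoint, and meet $U$ exactly in their last vertices.
\end{theorem}
Since $\ell>k$, there is a $k$-fan from every vertex outside $X$.

Suppose that $F$ is a fan, and that $W$ is a path from $x\in V(X)$ to $z\notin V(X)$ which meets $X$ only in $x$ and meets $F$ exactly in $z$.
Take a leg through $z$ and replace its part after $z$ by $W$.
The result is again a fan, with $x$ in place of the tip of that leg.
We call this \emph{redirecting} the leg along $W$.

\section{Proof of Theorem \ref{thm: main} by Double Counting}
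\label{section: proof}

\subsection{Setup}
Theorem \ref{thm: main} will be a quick consequence of the next statement.
\begin{theorem}
\label{thm: path}
    If $k\geq 3$, then every path in $G-V(X)$ has at most $26\ell/k-2$ vertices.
\end{theorem}
Assume that $k\geq 3$.
Fix a path $P$ in $G-V(X)$, and let $H$ be the component of $G-V(X)$ containing it.
\begin{definition}
    An \emph{attachment} is a vertex of $X$ with a neighbor in $H$.
    The attachments cut $X$ into edge-disjoint paths, which we call \emph{gaps}.
\end{definition}
The tips of a fan from a vertex of $H$ are attachments, so there are at least $k$ gaps.
Their lengths sum to $\ell$.
If $Z$ is a path that joins the two ends of a gap $J$ and has no internal vertex on $X$, then
\begin{equation}
\label{eq: gap}
    |Z|\leq |J|,
\end{equation}
since otherwise replacing $J$ by $Z$ would lengthen $X$.

Extend $P$ to a spanning tree of $H$, and add each attachment as a leaf by means of one of its edges to $H$.
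Let $S$ be the resulting tree, and let $d$ denote distance in $S$.
Note that no path in $S$ has an internal vertex on $X$.
\begin{definition}
    A vertex $v\in V(H)$ is \emph{close} to a gap $J$ if $d(v,x)<6|J|$ for some end $x$ of $J$.
\end{definition}
\begin{lemma}
\label{lem: few}
    At most $13|J|-1$ vertices of $P$ are close to any given gap $J$.
\end{lemma}
\begin{proof}
    By \eqref{eq: gap}, the ends of $J$ are at distance at most $|J|$ in $S$.
    Any two vertices $u,w$ close to $J$ therefore satisfy $d(u,w)\leq 2(6|J|-1)+|J|=13|J|-2$.
    Since $P\subseteq S$, those on $P$ all lie in a subpath of $P$ of length at most $13|J|-2$.
\end{proof}

\subsection{Finding Close Gaps with Zigzags}
We now show that three legs of a fan suffice to produce a close gap.
\begin{lemma}
\label{lem: close}
    Let $v\in V(H)$, and let $I$ be a subpath of $X$ containing the tips of a $3$-fan from $v$.
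    Then $v$ is close to a gap contained in $I$.
\end{lemma}
\begin{proof}
    We may assume that no proper subpath of $I$ satisfies the hypothesis.
    Let $a$ and $c$ be the ends of $I$. Then
    \begin{equation}
    \label{eq: minimal}
        \text{every $3$-fan from $v$ with all its tips on $I$ has both $a$ and $c$ as tips.}
    \end{equation}
    In particular, $I$ is a union of at least two gaps.
    Let $J=I[a,b]$ and $J'=I[b',c]$ be the first and the last of them, where possibly $b=b'$.
    By symmetry, assume that $|J|\geq |J'|$.
    Put $R=S[v,b]$.
    We will show that $|R|<6|J|$, so that $v$ is close to $J$.

    \medskip\noindent\emph{Step 1: Choosing a fan.}
    There is a $3$-fan from $v$ with tips $a,b,c$.
    Indeed, take any $3$-fan from $v$ with its tips on $I$.
    If $b$ is not a tip, follow $R$ from $b$ until it first meets the fan, and redirect a leg along this path.
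    Now $b$ is a tip, and by \eqref{eq: minimal} so are $a$ and $c$.

    Among all $3$-fans from $v$ with tips $a,b,c$, let $F$ be one with the fewest edges outside $R$.
    Write $Q_i$ for its leg with tip $i\in\{a,b,c\}$.
    Both ends of $R$ lie on $F$, so the vertices of $F$ cut $R$ into subpaths that meet $F$ in their two ends and in no other vertex.
    Those that are not edges of $F$ are called \emph{rungs}.
    No rung contains $a$ or $c$, because $R$ meets $X$ only in $b$.

    \medskip\noindent\emph{Step 2: Rungs join different legs and do not cross.}
    Suppose that a rung $L$ has both ends $y,y'$ on one leg $Q_i$.
    The cycle $L\cup Q_i[y,y']$ is not contained in the path $R$, so $Q_i[y,y']$ has an edge outside $R$.
    Replacing $Q_i[y,y']$ by $L$ then contradicts the choice of $F$.
    Thus every rung joins two different legs and avoids $v$.

    Next, suppose that rungs $L$ and $L'$ have ends $y,y'$ on $Q_i$ and $z,z'$ on $Q_j$, respectively, where $y$ is strictly before $y'$ and $z'$ is strictly before $z$.
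    Replace $Q_i$ and $Q_j$ by
    \[ Q_i[v,y]\cup L\cup Q_j[z,j] \qquad\text{and}\qquad Q_j[v,z']\cup L'\cup Q_i[y',i]. \]
    This gives a fan with the same tips, and it adds only edges of $R$.
    The discarded paths $Q_i[y,y']$ and $Q_j[z',z]$ form a cycle with $L$ and $L'$, so they contain an edge outside $R$.
    Again this contradicts the choice of $F$.
    Hence the rungs joining two given legs can be listed so that their ends appear in weakly increasing order on both legs.

    \medskip\noindent\emph{Step 3: Moving the middle tip to $b'$.}
    We find a leg $Q_{b'}$ with tip $b'$ that can stand in for $Q_b$ without disturbing any rung.
    If $b'=b$, take $Q_b$ itself.
    Otherwise, follow $S[b',v]$ from $b'$ until it first meets $F\cup R$, say at $z\in V(H)$, and let $W=S[b',z]$.

    If $z$ is not on $Q_b$, then it lies on $Q_a\cup Q_c$ or inside a rung, and every rung has an end on $Q_a\cup Q_c$.
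    So we can redirect $Q_a$ or $Q_c$ along $W$, extended by part of a rung if necessary.
    This contradicts \eqref{eq: minimal}, and therefore $z$ lies on $Q_b$.

    Now redirect $Q_b$ along $W$, obtaining the leg $Q_{b'}=Q_b[v,z]\cup W$.
    If some rung $L$ had an end $y$ on $Q_b$ strictly after $z$, then we could go on to redirect $Q_a$ or $Q_c$ along $Q_b[b,y]\cup L$, again contradicting \eqref{eq: minimal}.
    Thus all ends of rungs on $Q_b$ also lie on $Q_{b'}$, in the same order, and $Q_{b'}$ contains no internal vertex of a rung.

    \medskip\noindent\emph{Step 4: Three zigzags.}
    Let $r_{ij}$ be the total length of the rungs joining $Q_i$ and $Q_j$, where $i\neq j$ and $j\in\{a,c\}$.
    List these rungs as in Step 2.
    A vertex is an end of at most two rungs, so the rungs in odd positions are pairwise disjoint, as are those in even positions.
    Select one of these two classes with total length at least $r_{ij}/2$.

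    Start at the tip $i$ and walk along $Q_i$ towards $v$.
    On reaching an unused selected rung, cross it and continue towards $v$ along the other of the legs $Q_i,Q_j$.
    Since the selected rungs are disjoint and do not cross, this traces a path $Z_{ij}$ from $i$ to $v$ that contains all of them.
    It meets the third leg only in $v$, and it meets $X$ only in $i$, because no rung contains $j$.
    By Step 3, the construction of $Z_{ba}$ also works with $Q_{b'}$ in place of $Q_b$, and it then gives a path $Z'$ from $b'$ to $v$.

    The paths $Z_{bc}\cup Q_a$ and $Z_{ac}\cup Q_b$ join the ends of $J$, and the path $Z'\cup Q_c$ joins the ends of $J'$.
    None of them has an internal vertex on $X$, so \eqref{eq: gap} gives
    \[ \frac{r_{bc}}{2}+|Q_a|\leq |J|, \qquad \frac{r_{ac}}{2}+|Q_b|\leq |J|, \qquad \frac{r_{ba}}{2}+|Q_c|\leq |J'|. \]
    Every edge of $R$ lies on a leg of $F$ or on a rung, and the legs have positive length. Therefore
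    \[ |R|\leq (r_{bc}+|Q_a|)+(r_{ac}+|Q_b|)+(r_{ba}+|Q_c|)<4|J|+2|J'|\leq 6|J|. \qedhere \]
\end{proof}

It remains to count.
\begin{proof}[Proof of Theorem \ref{thm: path}]
    Let $v\in V(P)$, and let $y_1,\dots,y_k$ be the tips of a $k$-fan from $v$ in their cyclic order on $X$, with indices taken modulo $k$.
    By Lemma \ref{lem: close}, each of the $k$ subpaths of $X$ that run from some $y_i$ through $y_{i+1}$ to $y_{i+2}$ contains a gap to which $v$ is close.
    Every gap lies in exactly two of these subpaths, so $v$ is close to at least $k/2$ gaps.

    Now count the pairs $(v,J)$ in which $v\in V(P)$ is close to the gap $J$.
    By Lemma \ref{lem: few}, and since there are at least $k$ gaps,
    \[ \frac{k}{2}\,|V(P)|\leq \sum_{J}\bigl(13|J|-1\bigr)\leq 13\ell-k. \]
    Hence $|V(P)|\leq 26\ell/k-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}
By Lemma \ref{lem: fragment}, we have $m\geq 1$ and $\ell>k$, so the theorem holds if $k=2$ or $m=\ell$.
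Otherwise, the same lemma gives a $Y$-fragment with at least $\ell/m-1$ vertices.
This is a path in $G-V(X)$, so Theorem \ref{thm: path} yields
\[ \frac{\ell}{m}-1\leq \frac{26\ell}{k}-2. \]
It follows that $m\geq k/26$, and in particular $m=\Omega(k^{8/11})$. \qed

\end{document}
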